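\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Styp}{S_{\mathrm{typ}}}
\newcommand{\head}[1]{\paragraph{\textmd{\textit{#1}}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{The minimal time for switching off second order evolution equations through time-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a second order linear evolution equation whose damping coefficient is a nonnegative function of time that we are free to choose. We look for the minimal time in which the energy of all solutions can be reduced by an arbitrary factor. This time is finite exactly when every decay rate can be achieved.

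We characterize the minimal time in terms of the spectrum. For every prescribed growth of the frequencies we compute it, up to constants, in the best case, in the worst case, and in the typical case. For $n$ frequencies that grow linearly the three answers are $1$, $\log n$ and $\log\log n$.

As an application, strings with impedance in $H^{1}$ admit every decay rate, while for every $s<1$ there is a string with impedance in $H^{s}$ whose optimal decay is a triple exponential. For plates the answer depends on the arithmetic of the spectrum.

\medskip
\noindent\textbf{Mathematics Subject Classification 2020:} 35B40, 34L15, 49J15, 93D15.
\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
u''(t)+2\delta(t)u'(t)+Au(t)=0
\end{equation}
in a Hilbert space. The coefficient $\delta$ is nonnegative, measurable and locally bounded. The operator $A$ is self-adjoint with spectrum $\{\lambda^{2}:\lambda\in\Lambda\}$, where the set of \emph{frequencies} $\Lambda\subseteq(0,+\infty)$ has finitely many points in each bounded interval. Multiplicities are arbitrary.

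Let $E(t):=|u'(t)|^{2}+|A^{1/2}u(t)|^{2}$ be the energy of a solution. We set
\[
\rho(\Lambda,T):=\inf_{\delta}\,\sup_{u\neq0}\left(\frac{E(T)}{E(0)}\right)^{1/2},
\qquad
T_{*}(\Lambda):=\inf\{T>0:\rho(\Lambda,T)=0\},
\]
and we call $T_{*}(\Lambda)\in[0,+\infty]$ the \emph{minimal time}. Our goal is to determine it.

The minimal time decides whether there is a limit to the speed of decay. Let $t_{0}>T_{*}(\Lambda)$, and let $\varphi$ be any positive nonincreasing function. By reducing the energy by the factor $\varphi((k+1)t_{0})$ during $[(k-1)t_{0},kt_{0}]$, we obtain $E(t)\leq E(0)\varphi(t)$ for all solutions and all $t\geq t_{0}$. If instead $T_{*}(\Lambda)=+\infty$, then $\rho(\Lambda,t)^{2}$ is a positive function that no coefficient can beat.

\head{Motivation and related literature}

Ghisi, Gobbino and Haraux~\cite{GGH} found that pulsating coefficients achieve every exponential rate in (\ref{eq}). They treat the frequencies one after the other, each with two pulses a quarter of a period apart. In our notation this gives
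\begin{equation}\label{GGH}
T_{*}(\Lambda)\leq\frac{\pi}{2}\sum_{\lambda\in\Lambda}\frac{1}{\lambda}.
\end{equation}
Thus all decay rates are possible for finite systems and for beams. In \cite[Section~3]{GGH} they doubt that this time can be shortened in the absence of rationality conditions on the frequencies. They also ask whether the attainable rates are limited in infinite dimension. Both are questions about $T_{*}$.

Intermittent damping had been studied earlier in~\cite{HMV}. For a string with space-dependent damping, Castro and Cox~\cite{CC} obtained extinction in finite time with a coefficient proportional to $1/x$ (see also~\cite{FHS}). Infinite pulses, namely resets of the velocity, are used in sampling and optimization~\cite{WW,Wang}, where they are timed by Chebyshev nodes. The link between coefficients proportional to $1/t$ and Bessel functions is exploited in~\cite{SBC}. We know of no published estimate of $T_{*}$ beyond (\ref{GGH}).

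\head{A simple toy model: integer frequencies}

For $\Lambda=\{1,\ldots,n\}$ the right-hand side of (\ref{GGH}) is of order $\log n$. Let us try $\delta(t)=1/t$ instead. The singularity removes the initial velocity, and the component with frequency $\lambda$ then evolves as $\sin(\lambda t)/(\lambda t)$. At time $\pi$ all components cross zero together, and a final pulse stops them. So time $\pi$ is enough for every $n$. This argument relies on exact arithmetic relations, and one would like to know what is left of it without them.

\head{Systems of ODEs: best, worst and typical frequencies}

We fix any nondecreasing sequence $\mu_{k}$, and we choose distinct frequencies $\lambda_{k}\in[\mu_{k},2\mu_{k}]$. Our main result is Theorem~\ref{thm:main}. It states that, up to constants independent of the sequence, the minimal time is
\[
\sup_{k}\frac{k}{\mu_{k}},
\qquad\quad
\sum_{k}\frac{1}{\mu_{k}},
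\qquad\quad
\sum_{j}\ \max_{2^{2^{j}}\leq k<2^{2^{j+1}}}\frac{k}{\mu_{k}}
\]
for the best choice, the worst choice, and a random choice, respectively (the index $k=1$ joins the first block). Hence (\ref{GGH}) has the right order in the worst case. For typical frequencies it can be improved without any rationality condition: when $\mu_{k}=k$ and $k\leq n$, the true order is $\log\log n$.

\head{PDEs and limits to the decay rate}

Theorem~\ref{thm:horn} characterizes the operators for which every rate is attainable. Their frequencies must be covered by the spectra of Sturm--Liouville problems with \emph{monotone} coefficients and finite total length, and the least total length is exactly $T_{*}$.

The most delicate regime is that of linear growth, which contains strings and two-dimensional plates. There a weak form of Weyl's law is enough to reach the rate $\exp(-e^{e^{ct}})$, whereas the rate obtained in~\cite{GGH} is $\exp(-ct^{2}/\log t)$. The triple exponential is optimal for random perturbations of the integers of size $k^{-a}$ with $a<1/2$. For $a>1/2$ all rates are attainable (Theorem~\ref{thm:linear}).

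\head{Perspectives and open problems}

We prove that the triple exponential is optimal for some strings, but we do not prove it for any plate. We show that a rectangular plate has infinite minimal time for a residual set of shapes, but we cannot decide the case where the squared ratio of the sides is $\sqrt{2}$. The exponent $a=1/2$ also remains open.

\head{Structure of the paper}

Section~\ref{sec:st} contains the statements, section~\ref{sec:heu} the ideas behind them, and section~\ref{sec:pr} the proofs. Strings and plates are treated in section~\ref{sec:app}.

\section{Statements}\label{sec:st}

\subsection{The minimal time}

A \emph{horn} of length $\ell$ is a nondecreasing function $w:(0,\ell)\to(0,+\infty)$. It may tend to $0$ or to $+\infty$ at the endpoints. Let $u_{\lambda}$ be the continuous solution on $[0,\ell]$ to
\begin{equation}\label{volterra}
u(t)=1-\lambda^{2}\int_{0}^{t}\!\int_{0}^{s}\frac{w(r)}{w(s)}\,u(r)\,dr\,ds,
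\end{equation}
whose kernel is bounded by $1$. We set $f_{w}(\lambda):=u_{\lambda}(\ell)$, and we call the positive zeros of $f_{w}$ the \emph{spectrum} of the horn. They are the frequencies of Webster's horn equation $(wu')'+\lambda^{2}wu=0$ with $u'(0)=u(\ell)=0$.

\begin{thm}[Characterization of the minimal time]\label{thm:horn}
Let $T\in(0,+\infty)$. Then $T_{*}(\Lambda)\leq T$ if and only if $\Lambda$ is contained in the union of the spectra of a finite or countable family of horns of total length at most $T$. In particular,
\begin{equation}\label{sturm}
T_{*}(\Lambda)\geq\frac{\pi}{2}\,\sup_{x>0}\frac{\#(\Lambda\cap(0,x])}{x}.
\end{equation}
\end{thm}

Constant horns of length $\pi/(2\lambda)$ give back (\ref{GGH}). The horn $w(t)=t^{2}$ on $(0,\pi)$ is the toy model, and gives $T_{*}(\{1,2,3,\ldots\})\leq\pi$.

\subsection{Systems of ordinary differential equations}

Let $0<\mu_{1}\leq\mu_{2}\leq\ldots$ be a sequence that is either finite or divergent. Let $\mathcal{Q}$ be the set of sequences $(\lambda_{k})$ with distinct terms and $\lambda_{k}\in[\mu_{k},2\mu_{k}]$. We endow it with the product topology and with the probability that makes the $\lambda_{k}$ independent and uniformly distributed. We split the indices into the blocks
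\[
K_{0}:=\{1,2,3\},\qquad K_{j}:=\{k:2^{2^{j}}\leq k<2^{2^{j+1}}\}\quad(j\geq1).
\]
Let $d_{j}:=\max\{k/\mu_{k}:k\in K_{j}\}$, with $d_{j}:=0$ if the sequence ends before $K_{j}$, and let
\[
S_{\min}:=\sup_{k}\frac{k}{\mu_{k}},\qquad
S_{\max}:=\sum_{k}\frac{1}{\mu_{k}},\qquad
\Styp:=\sum_{j}d_{j}.
\]
These quantities may be infinite.

\begin{thm}[Best, worst and typical minimal time]\label{thm:main}
For every such sequence $\mu_{k}$ the following holds.
\begin{enumerate}
\item[(1)] $\frac{\pi}{4}S_{\min}\leq\inf_{\mathcal{Q}}T_{*}\leq\pi S_{\min}$.
\item[(2)] $\frac{\pi}{8}S_{\max}\leq\sup_{\mathcal{Q}}T_{*}\leq\frac{\pi}{2}S_{\max}$.
\item[(3)] For every $\ep\in(0,1)$, with probability at least $1-\ep$,
\[
C_{\ep}^{-1}\Styp\leq T_{*}\leq C_{\ep}\Styp,
\]
where $C_{\ep}$ depends only on $\ep$.
\end{enumerate}
\end{thm}

\subsection{Partial differential equations}

For infinite sequences we obtain three sharp thresholds.

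\begin{thm}[When every decay rate is attainable]\label{thm:thresholds}
The minimal time is finite
\begin{enumerate}
\item[(1)] for some element of $\mathcal{Q}$ if and only if $S_{\min}<+\infty$;
\item[(2)] for every element of $\mathcal{Q}$ if $S_{\max}<+\infty$, and otherwise only on a meager set;
\item[(3)] with probability one if $\Styp<+\infty$, and otherwise with probability zero.
\end{enumerate}
\end{thm}

For example, when $\mu_{k}\sim k(\log\log k)^{a}$, almost every spectrum admits all decay rates if $a>1$, and almost none does if $a\leq1$.

Next we consider frequencies with linear growth.

\begin{thm}[The triple exponential law]\label{thm:linear}
\begin{enumerate}
\item[(1)] Assume that, for some $\theta\in[0,1)$ and $D>0$,
\begin{equation}\label{weyl}
\#(\Lambda\cap[x,x+x^{\theta}])\leq Dx^{\theta}\qquad\forall x\geq1.
\end{equation}
Then there exist $c>0$, $t_{0}>0$ and a coefficient $\delta$ such that all solutions satisfy
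\[
E(t)\leq E(0)\exp\bigl(-e^{e^{ct}}\bigr)\qquad\forall t\geq t_{0}.
\]
\item[(2)] Let $a\in[0,1/2)$, $\ep\in(0,1]$ and $\lambda_{k}:=k+\ep k^{-a}\xi_{k}$, where the $\xi_{k}$ are independent and uniform in $[0,1]$. Then (\ref{weyl}) holds, and there exists $C$ such that almost surely
\[
\rho(\Lambda,t)\geq\exp\bigl(-e^{e^{Ct}}\bigr)\qquad\text{for all large }t.
\]
\item[(3)] If $\sum_{k}|\lambda_{k}-m_{k}|^{2}<+\infty$ for some distinct positive integers $m_{k}$, then $T_{*}(\{\lambda_{k}\})<+\infty$.
\end{enumerate}
\end{thm}

The last obstruction is deterministic.

\begin{thm}[Clustered frequencies]\label{thm:cluster}
Let $c>0$. Assume that, along a sequence $N\to+\infty$, at least $cN$ elements of $\Lambda$ lie in a union of $o(N)$ disjoint open subintervals of $(0,N)$ of length at most $1$. Then $T_{*}(\Lambda)=+\infty$.
\end{thm}

\section{Heuristics}\label{sec:heu}

Between two infinite pulses a component starts at rest, and it is destroyed if it ends at the origin. So we have to place the frequencies in the spectrum of a boundary value problem in the time variable, with weight $w=\exp(2\int\delta)$. The sign of $\delta$ makes $w$ monotone, and this is where horns come from.

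The fine structure imposed by the sign is essential. A sequence $k+O(1)$ is always contained in the zero set of an entire function of exponential type that is bounded on the real line. The growth of entire functions therefore cannot explain Theorem~\ref{thm:linear}.

A horn of unit length has about $N$ frequencies below $N$. To first order, each of them is moved by one Fourier coefficient of $\delta$. Moving all of them by unrelated amounts requires oscillations of height about $\sqrt{N}$. Since $\delta\geq0$, the average of $\delta$ must be at least as large, and then the frequencies below $\sqrt{N}$ are overdamped. Hence a unit of time can take care of the range $[\sqrt{N},N]$, and not of much more. It takes $\log\log n$ such ranges to exhaust $[1,n]$.

This first order argument is of no use for large coefficients, and we replace it by counting. Where $\delta$ is much larger than $N$, solutions with frequency below $N$ do not oscillate. Where $\delta$ is smaller than $N^{\gamma}$, its effect can be described by $o(N)$ numbers. If $\delta$ spends little time between these two levels, then its spectrum has a short description, which a random sequence does not have. So $\delta$ must spend a definite time in each of many essentially disjoint ranges of values.

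\section{Proofs}\label{sec:pr}

\subsection{The minimal time}

Let $\delta$ be a coefficient on $[0,T]$. For solutions to $u''+2\delta u'+\lambda^{2}u=0$, let $\Phi_{\delta}(\lambda)$ be the matrix that sends $(\lambda u,u')$ at time $0$ to its value at time $T$. For real $\lambda$ it is a contraction, and
\[
\rho(\Lambda,T)=\inf_{\delta}\sup_{\lambda\in\Lambda}\|\Phi_{\delta}(\lambda)\|.
\]
Duhamel's formula gives $\|\Phi_{\delta}-\Phi_{\tilde\delta}\|\leq2\|\delta-\tilde\delta\|_{L^{1}}$, so that smooth coefficients, or integrable ones, lead to the same $\rho$. We write $f_{\delta}(\lambda)$ for the upper left entry of $\Phi_{\delta}(\lambda)$. It coincides with $f_{w}(\lambda)$ for $w(t)=\exp(2\int_{0}^{t}\delta)$. The integral of $\delta$ over an interval is called the \emph{mass} of that interval.

The vector $\psi:=\exp(\int_{0}^{t}\delta)(\lambda u,u')$ solves
\begin{equation}\label{dirac}
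\psi'=(\lambda J+\delta\Sigma)\psi,\qquad
J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\Sigma:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
The transfer matrix $M=\exp(\|\delta\|_{L^{1}})\Phi_{\delta}$ of this system has determinant one. Since $J\Sigma=-\Sigma J$, iterating Duhamel's formula yields
\begin{equation}\label{dyson}
M(\lambda)=\sum_{p\geq0}\int_{0<t_{1}<\ldots<t_{p}<T}\delta(t_{1})\cdots\delta(t_{p})\,e^{\lambda sJ}\Sigma^{p}\,dt_{1}\cdots dt_{p},
\end{equation}
where $s:=T-2t_{p}+2t_{p-1}-\ldots+(-1)^{p}2t_{1}\in[-T,T]$. The total weight in (\ref{dyson}) is $\exp(\|\delta\|_{L^{1}})$. Hence, for a random pair $(s,p)$ whose law does not depend on $\lambda$,
\begin{equation}\label{kac}
\Phi_{\delta}(\lambda)=\mathbb{E}[e^{\lambda sJ}\Sigma^{p}],\qquad
f_{\delta}(\lambda)=\mathbb{E}[\cos\lambda s],\qquad
|f_{\delta}(z)|\leq e^{T|\operatorname{Im}z|}.
\end{equation}
This is the representation of Kac and Kaplan~\cite{Kac,Kaplan}.

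The zeros of $f_{\delta}$ are real, because they are the eigenvalues of the self-adjoint operator
\begin{equation}\label{D}
\mathcal{D}_{\delta}\psi:=-J(\psi'-\delta\Sigma\psi),\qquad\psi_{2}(0)=\psi_{1}(T)=0.
\end{equation}
To count them we write $\psi=r(\cos\vartheta,-\sin\vartheta)$, so that
\begin{equation}\label{prufer}
\vartheta'=\lambda-\delta\sin2\vartheta.
\end{equation}
The solution with $\vartheta(0)=0$ is strictly increasing in $\lambda$ for $t>0$, and vanishes for $\lambda=0$. If $f_{\delta}$ has $n$ zeros in $(0,\lambda]$, then $\vartheta(T)\geq(n-1/2)\pi$. Thus $\vartheta$ crosses the intervals $[i\pi,i\pi+\pi/2]$ with $0\leq i<n$, in which $\vartheta'\leq\lambda$. It follows that
\begin{equation}\label{count}
n\leq2T\lambda/\pi.
\end{equation}

\begin{lemma}[Elementary properties]\label{lem:basic}
\begin{enumerate}
\item[(1)] If $T>T_{*}(\Lambda\cap(0,2K])$, then $\rho(\Lambda,T+\tau)\leq3e^{-K\tau}$ for all $\tau>0$.
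\item[(2)] $T_{*}(\Lambda)$ is the supremum of $T_{*}(F)$ over finite sets $F\subseteq\Lambda$. Moreover $T_{*}$ is countably subadditive, and $T_{*}(h\Lambda)=T_{*}(\Lambda)/h$.
\item[(3)] If $f_{\delta_{n}}\to0$ pointwise on $\Lambda$ for some coefficients $\delta_{n}$ on $[0,T]$, then $T_{*}(\Lambda)\leq T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Concatenating coefficients multiplies the contractions $\Phi_{\delta}$. By \cite[Lemma~4.6]{GGH}, the constant coefficient $K$ on an interval of length $\tau$ gives $\|\Phi(\lambda)\|^{2}\leq8e^{-2K\tau}$ for $\lambda\geq\sqrt{2}K$. This proves (1), and the first claim in (2) follows as $K\to+\infty$. Subadditivity is then reduced to finite unions, where it follows by concatenation. The last claim in (2) is a change of time scale.

In (3) we may assume that $\Lambda$ is finite. For the constant $K/\tau$ on an interval of length $\tau$ we have $\Phi\to\operatorname{diag}(1,e^{-2K})$ as $\tau\to0$. So $\Pi:=\operatorname{diag}(1,0)$ can be approximated in arbitrarily short time, and $\Pi\Phi_{\delta_{n}}\Pi=f_{\delta_{n}}\Pi$.
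\end{proof}

Let $\F_{T}$ be the closure, under locally uniform convergence in $\mathbb{C}$, of the set of all $f_{\delta}$ with $\delta$ defined on $[0,T]$. It is compact by (\ref{kac}), and its elements are equal to $1$ at the origin. Iterating (\ref{volterra}) on $(0,T)$ gives
\begin{equation}\label{series}
f_{w}(\lambda)=\sum_{p\geq0}(-\lambda^{2})^{p}\int_{0<r_{1}<s_{1}<\ldots<r_{p}<s_{p}<T}\ \prod_{i=1}^{p}\kappa(r_{i},s_{i})\,dr\,ds,
\end{equation}
with $\kappa(r,s):=w(r)/w(s)$. For any kernel with values in $[0,1]$ this series is dominated by $\cosh(|\lambda|T)$. Therefore almost everywhere convergence of such kernels implies locally uniform convergence of the sums.

\begin{lemma}[Spectrum of a horn]\label{lem:horn}
If $w$ is a horn of length $\ell$, then $f_{w}\in\F_{\ell}$. The zeros of $f_{w}$ are real and simple, and at most $2\ell x/\pi$ of them lie in $(0,x]$.
\end{lemma}

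\begin{proof}
We approximate $\log w$, at its continuity points, by smooth nondecreasing functions $\log w_{n}$ on $[0,\ell]$, and we set $\delta_{n}:=w_{n}'/(2w_{n})$. Then $f_{\delta_{n}}\to f_{w}$. Hurwitz's theorem and (\ref{count}) give everything except simplicity.

Let $f_{w}(\mu)=0$. Let $v$ be the continuous solution to
\[
v(t)=1-\mu^{2}\int_{t}^{\ell}\!\int_{r}^{\ell}\frac{w(r)}{w(s)}\,v(s)\,ds\,dr,
\qquad\text{and let}\qquad y(t):=\int_{t}^{\ell}\frac{v}{w}.
\]
Then $(wy')'+\mu^{2}wy=0$, $|wy|\leq C(\ell-t)$ and $|u_{\lambda}'|\leq Ct$. Hence the Wronskian $w(u_{\lambda}'y-u_{\lambda}y')=u_{\lambda}'wy+u_{\lambda}v$ tends to $v(0)$ and to $f_{w}(\lambda)$ at the endpoints, and
\[
f_{w}(\lambda)-v(0)=(\mu^{2}-\lambda^{2})\int_{0}^{\ell}wu_{\lambda}y.
\]
Taking $\lambda=\mu$ we find that $v(0)=0$ and $y=cu_{\mu}$ with $c\neq0$. So $f_{w}'(\mu)=-2\mu c\int wu_{\mu}^{2}\neq0$.
\end{proof}

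\begin{lemma}[Limits of damping coefficients]\label{lem:limit}
Every $f\in\F_{T}$ is an absolutely convergent product $\prod_{i}f_{w_{i}}$, where the $w_{i}$ are horns of total length at most $T$.
\end{lemma}

\begin{proof}
Let $f_{\delta_{n}}\to f$. Along a subsequence, $\int_{r}^{s}\delta_{n}$ has a limit in $[0,+\infty]$ for all rationals $r<s$ in $(0,T)$. Let $U$ be the union of the intervals $(r,s)$ for which this limit is finite, and let $I_{i}$ be the components of $U$. The masses are bounded on compact subsets of each $I_{i}$. Fix $c_{i}\in I_{i}$. By Helly's theorem, along a further subsequence $\exp(2\int_{c_{i}}^{t}\delta_{n})$ converges on $I_{i}$ to a positive nondecreasing function $w_{i}$.

The kernels $\exp(-2\int_{r}^{s}\delta_{n})$ tend to $w_{i}(r)/w_{i}(s)$ when $r,s\in I_{i}$. They tend to $0$ when $(r,s)\not\subseteq U$, since $(r,s)$ then contains a rational interval with infinite limit. So $f$ is given by (\ref{series}) with each pair $(r_{i},s_{i})$ confined to one component. Pairs in different components are automatically ordered, and therefore the series factors as $\prod_{i}f_{w_{i}}$. The product converges absolutely because $|f_{w_{i}}(\lambda)-1|\leq\cosh(|\lambda||I_{i}|)-1$.
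\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:horn}}

If horns of lengths $\ell_{i}$ cover $\Lambda$, then $T_{*}(\Lambda)\leq\sum\ell_{i}$ by Lemmas~\ref{lem:basic} and~\ref{lem:horn}.

Conversely, let $T_{*}(\Lambda)\leq T$. We choose $\delta_{n}$ on $[0,T+1/n]$ with $|f_{\delta_{n}}|\leq1/n$ on $\Lambda$. Restricting $\delta_{n}$ to $[0,T]$ changes $f_{\delta_{n}}(\lambda)$ by at most $\lambda/n$. By compactness some $f\in\F_{T}$ vanishes on $\Lambda$, and Lemma~\ref{lem:limit} provides the horns. Estimate (\ref{sturm}) follows from Lemma~\ref{lem:horn}.\qed

\medskip
We have also proved that
\begin{equation}\label{iff}
T_{*}(\Lambda)\leq T\iff\text{some }f\in\F_{T}\text{ vanishes on }\Lambda.
\end{equation}
Since $\F_{T}$ is compact, $T_{*}$ is lower semicontinuous in $(\lambda_{k})$, and hence measurable.

\subsection{Estimates from above}

\begin{lemma}[Perturbations of the odd integers]\label{lem:l2}
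There exists $\ep_{0}\in(0,1/2)$ with the following property. If $F$ is a set of odd positive integers and $\sum_{j\in F}e_{j}^{2}\leq\ep_{0}^{2}$, then $T_{*}(\{j+e_{j}:j\in F\})\leq3\pi/2$.
\end{lemma}

\begin{proof}
We may assume that $F$ is finite. Let $T:=3\pi/2$. For $c\in\mathbb{R}^{F}$ with Euclidean norm $|c|\leq1$ we set $q(t):=\sum c_{j}\sin2jt$. We take $\delta:=(q+|q|)/2$ on $[0,\pi]$, and $\delta:=0$ on $(\pi,T]$.

A shift by $\pi/2$ changes the sign of $\sin2jt$ and preserves $|q|$. Therefore $\int\delta(t)\sin2jt\,dt=\pi c_{j}/4$. By (\ref{dyson}),
\[
M_{11}(\lambda)=\cos\lambda T+\int_{0}^{T}\delta(t)\cos\lambda(T-2t)\,dt+\int_{-T}^{T}g(s)\cos\lambda s\,ds,
\]
where $g$ collects the terms with $p\geq2$. In each of them $s$ is an affine function of $t_{p}$ with slope $-2$. Minkowski's inequality thus gives
\[
\|g\|_{L^{2}}\leq\|\delta\|_{L^{2}}\sum_{p\geq2}\frac{\|\delta\|_{L^{1}}^{p-1}}{(p-1)!}\leq C|c|^{2}.
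\]
Also, the derivative of $M_{11}(\lambda)-\cos\lambda T$ is bounded by $C|c|$ on the real line. For odd $j$ we have $\cos jT=0$ and $\sin jT=\pm1$. Using Bessel's inequality for $g$, we obtain
\[
M_{11}(j+e_{j})=\sin(jT)\Bigl(\frac{\pi}{4}c_{j}-Te_{j}+r_{j}(c)\Bigr),
\qquad|r(c)|\leq C(|c|+\ep_{0})^{2},
\]
with $r$ continuous and $C$ absolute. For small $\ep_{0}$ the map $c\mapsto6e-(4/\pi)r(c)$ sends the ball $|c|\leq7\ep_{0}$ to itself. At a Brouwer fixed point, $f_{\delta}$ vanishes at every $j+e_{j}$.
\end{proof}

Now we distribute an arbitrary set among many dilated copies of the odd integers. We set $Q_{0}:=64/\ep_{0}^{2}$.

\begin{lemma}[Many scales at once]\label{lem:pack}
Let $L>0$, $Q\geq Q_{0}$ and $h:=L/Q$. Let $F\subseteq[L,QL)$ have at most $p$ points in each window $[L+ih,L+(i+1)h)$, $i=0,1,\ldots$\ Then
\[
T_{*}(F)\leq96\pi\,\frac{p+Q}{h}.
\]
\end{lemma}

\begin{proof}
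Let $\Delta:=h/(16(p+Q))$, and let $\Omega$ be the set of multiples of $\Delta$ in $[L/4,L]$. Fix a window $[x,x+h)$ with $L\leq x<QL$. The interval $[2x/L,4x/L]$ contains at least $x/(2L)$ odd integers $j$. For each of them $[x/j,(x+h)/j)$ lies in $[L/4,L]$ and has length at least $h/(4Q)\geq\Delta$. So it contains at least $h/(2j\Delta)\geq hL/(8x\Delta)$ elements of $\Omega$. In total, at least $h/(16\Delta)\geq p$ pairs $(\omega,j)$ have $j\omega$ in the window.

We can thus assign distinct pairs $(\omega,j)$ to the points $\lambda\in F$, with $\omega\in\Omega$, $j\leq4Q$ odd, and $|\lambda/\omega-j|\leq4/Q$. For fixed $\omega$ the squares of these errors add up to at most $64/Q\leq\ep_{0}^{2}$. By Lemma~\ref{lem:l2}, the points assigned to $\omega$ have minimal time at most $3\pi/(2\omega)\leq6\pi/L$. Since $\#\Omega\leq L/\Delta$, subadditivity gives $T_{*}(F)\leq6\pi/\Delta$.
\end{proof}

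\subsection{Estimates from below}

Let $t_{i}$ be the first time at which $\int_{0}^{t}\delta=i$, for those integers $i\geq0$ for which it exists. We call the intervals $[t_{i-1},t_{i}]$ the \emph{cells} of $\delta$. Each cell has mass one, so its length is the reciprocal of the average of $\delta$ on it. The next result is the key step of the paper.

\begin{prop}[Few spectra without medium cells]\label{prop:key}
Let $\gamma\in(0,1/50]$ and $\beta:=\gamma/600$. For every large enough integer $N$ there is a family $\W_{N}$ of at most $N^{\gamma N}$ subsets of $[0,N]$, each of measure at most $N^{1/2+6\gamma}$, with the following property.

Let $\delta$ be a coefficient on $[0,T]$, with $T\leq N^{\gamma}$. Assume that its cells with length in $[1/(30N),N^{-\gamma}]$ have total length at most $\beta$. Then
\[
\{\lambda\in[0,N]:\|\Phi_{\delta}(\lambda)\|\leq e^{-N^{2}}\}
\]
is contained in a member of $\W_{N}$.
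\end{prop}

\head{Proof}
Here $C$ and $c$ denote positive absolute constants, and $\sigma:=N^{-1/2+2\gamma}$. The cells mentioned in the statement are called \emph{medium}, and the others \emph{short} or \emph{long}. We attach to $\delta$ a list of numbers, its \emph{signature}, which determines the zeros of $f_{\delta}$ approximately. All real numbers in the list are rounded to multiples of $N^{-8}$.

\head{Cores and links}
We extend $\delta$ on the left by the constant $1$ on a unit interval. We extend it on the right, again on a unit interval, by the constant in $(0,1]$ that makes the total mass an integer. This does not increase $\|\Phi_{\delta}\|$, and it creates only two new cells, both long. We keep the names $\delta$ and $T$. Now $2\leq T\leq3N^{\gamma}$, the interval $[0,T]$ is a union of cells, and the first and last cells are long.

There are $m\leq3N^{2\gamma}$ long cells. From each of them we remove a piece of length $1/N$ at both ends, except at $0$ and at $T$. We call the remaining intervals \emph{cores}. They have length at least $N^{-\gamma}/2$ and mass at most one. We call the $m-1$ intervals between consecutive cores \emph{links}. A link begins and ends with a piece of length $1/N$ and mass at most one.

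Let $M$ be the transfer matrix of a link $B$. We refer to the zeros of $M_{11}$ as the zeros of $B$, and we let $n_{B}$ be the number of them in $(0,3N]$. We claim that
\begin{equation}\label{nB}
\sum_{B}n_{B}\leq6\beta N+12m.
\end{equation}
Indeed, let us solve (\ref{prufer}) on $B$, starting from $0$, with $\lambda=3N$. There are $n_{B}$ disjoint time intervals $I$ during which $\vartheta$ crosses some $[i\pi+\pi/8,i\pi+3\pi/8]$ without leaving it. For each of them
\[
\frac{\pi}{4}\leq\int_{I}\Bigl(3N-\frac{\delta}{\sqrt{2}}\Bigr).
\]
A short cell contained in $I$ gives a negative contribution. At most two other short cells overlap $I$, and each contributes at most $1/10$. Since $\pi/4-1/5>1/2$, the part of $I$ outside short cells has length at least $1/(6N)$. The part of all links outside short cells has length at most $\beta+2m/N$, and (\ref{nB}) follows.

\head{Small values occur only near zeros}
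By (\ref{kac}) and Hadamard's theorem, $f_{\delta}(\lambda)=\prod_{i}(1-\lambda^{2}/z_{i}^{2})$, and the positive zeros satisfy $z_{i}\geq i/T$ by (\ref{count}). Let $\lambda\in[0,N]$ have distance at least $1/N$ from all zeros. There are at most $2TN$ factors with $z_{i}\leq2N$, and each has modulus at least $1/(2N^{2})$. The product of the other factors is at least
\[
\exp\Bigl(-2\sum_{i}\min\{1/4,(TN/i)^{2}\}\Bigr)\geq e^{-CTN}.
\]
Therefore
\begin{equation}\label{minmod}
\|\Phi_{\delta}(\lambda)\|\geq|f_{\delta}(\lambda)|\geq e^{-CTN\log N}>e^{-N^{2}}.
\end{equation}

\head{Signature of a core}
We use Maurey's sampling argument~\cite{Pisier}. By (\ref{kac}), the transfer matrix of a core with mass $\nu\leq1$ is $M(\lambda)=e^{\nu}\mathbb{E}[e^{\lambda sJ}\Sigma^{p}]$, with $|s|\leq N$. Take $R:=\lceil C\sigma^{-2}\log N\rceil$ independent copies of $(s,p)$. By Hoeffding's inequality and a union bound, for some outcome the empirical mean is within $\sigma/8$ of $M$ at all multiples of $N^{-2}$ in $[0,N]$. Both functions have Lipschitz constant at most $eN$, so the error is at most $\sigma/4$ on the whole of $[0,N]$.

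The signature of the core consists of $\nu$, the $R$ values of $s$, and the $R$ parities of $p$. Two cores with the same signature satisfy
\begin{equation}\label{coreclose}
\|M(\lambda)-\tilde M(\lambda)\|\leq\sigma\qquad\forall\lambda\in[0,N].
\end{equation}

\head{Signature of a link}
The transfer matrix of a link $B=[a,b]$ can be huge, so we work with the symmetric matrix
\[
G:=\frac{1}{M_{11}}\begin{pmatrix}-M_{12}&1\\1&M_{21}\end{pmatrix}.
\]
For a solution to (\ref{dirac}), it sends $x:=(\psi_{2}(a),\psi_{1}(b))$ to $(\psi_{1}(a),\psi_{2}(b))$. Differentiating $\operatorname{Im}(\psi_{1}\overline{\psi_{2}})$ we find, for complex $\lambda$,
\[
-\operatorname{Im}\langle G(\lambda)x,x\rangle=\operatorname{Im}\lambda\int_{a}^{b}|\psi|^{2}.
\]
For $\lambda=iN$ the norm $|\psi|$ varies at most by the factor $e^{2}$ on each end piece of $B$. The right-hand side is then at least $e^{-4}|G(iN)x|^{2}$, and hence $\|G(iN)\|\leq e^{4}$.

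For each $x\in\{(1,0),(0,1),(1,1)\}$, the function $g(\zeta):=-\langle G(N\zeta)x,x\rangle$ is thus a real meromorphic Herglotz function with $|g(i)|\leq C$. Its Nevanlinna representation is
\[
g(\zeta)=\alpha_{0}+\alpha_{1}\zeta+\sum_{s}c_{s}\frac{1+s\zeta}{s-\zeta},
\qquad|\alpha_{0}|+\alpha_{1}+\sum_{s}c_{s}\leq C,
\]
where $\alpha_{1},c_{s}\geq0$ and $Ns$ runs over the zeros of $B$. Let $g_{0}$ be what remains after removing the $2n_{B}$ terms with $|s|\leq3$. It is holomorphic and bounded by $C$ for $|\zeta|\leq2$. So its first $\lceil2\log_{2}N\rceil$ Taylor coefficients determine it on $[0,1]$ up to $CN^{-2}$.

The signature of the link consists of $n_{B}$, the points $s\in[-3,3]$ and, for each of the three vectors $x$, the corresponding weights $c_{s}$ and these Taylor coefficients.

Let $B$ and $\tilde B$ have the same signature, and let $\lambda=N\zeta\in[0,N]$ have distance at least $1/N$ from the zeros of $\tilde B$. Then $|s-\zeta|\geq N^{-2}/2$ for both links. Corresponding polar terms differ by at most $CN^{-4}$, and there are at most $N$ of them. By polarization,
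\begin{equation}\label{linkclose}
\|G(\lambda)-\tilde G(\lambda)\|\leq CN^{-2}\leq\sigma.
\end{equation}

\head{Definition of the family}
The signature of $\delta$ consists of $m$ and of the signatures of its cores and links, in their order. By (\ref{nB}) the number of entries is at most
\[
8\sum_{B}n_{B}+CmR\leq48\beta N+CN^{1-2\gamma}\log N\leq50\beta N.
\]
Each entry takes at most $N^{10}$ values. Hence there are at most $N^{600\beta N}=N^{\gamma N}$ signatures.

For each signature that occurs we select one coefficient $\tilde\delta$ having it. We define $W$ as the union of $[N-1,N]$ and of the set of points of $[0,N]$ within $N^{-1/2+4\gamma}$ of a zero of $f_{\tilde\delta}$ or of a zero of a link of $\tilde\delta$. By (\ref{count}) at most $CN^{1+\gamma}$ zeros are involved, so $W$ has measure at most $N^{1/2+6\gamma}$. These sets form $\W_{N}$.

\head{Conclusion}
Let $\delta$ have the signature of $\tilde\delta$. Assume by contradiction that $\|\Phi_{\delta}(\lambda_{0})\|\leq e^{-N^{2}}$ for some $\lambda_{0}\in[0,N]\setminus W$. By (\ref{minmod}), $f_{\delta}$ has a zero $\lambda\in[0,N]$ within $1/N$ of $\lambda_{0}$. Both (\ref{coreclose}) and (\ref{linkclose}) hold at $\lambda$.

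Let $\psi$ be a corresponding eigenfunction of $\mathcal{D}_{\delta}$. Let $y_{i}^{-}$ and $y_{i}^{+}$ be its values at the left and right ends of the $i$-th core, normalized by $\sum_{i}(|y_{i}^{-}|^{2}+|y_{i}^{+}|^{2})=1$. On a core the norm of any solution varies at most by the factor $e$, and in particular $\sum_{i}|y_{i}^{-}|^{2}\geq c$.

We build an approximate eigenfunction $\tilde\psi$ for $\mathcal{D}_{\tilde\delta}$. On each link of $\tilde\delta$ we take the solution with the same data $x$ that $\psi$ has on the corresponding link of $\delta$. At the two extreme endpoints we keep the values of $\psi$. This prescribes values $\tilde y_{i}^{\pm}$ at the ends of the cores, and by (\ref{linkclose})
\[
\sum_{i,\pm}|\tilde y_{i}^{\pm}-y_{i}^{\pm}|^{2}\leq\sigma^{2}.
\]
On the $i$-th core $[a,b]$ of $\tilde\delta$, let $Y$ be the solution with $Y(a)=\tilde y_{i}^{-}$, and let $Z$ be the solution with $Z(b)=\eta_{i}:=\tilde y_{i}^{+}-Y(b)$. There we set
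\[
\tilde\psi(t):=Y(t)+\frac{t-a}{b-a}\,Z(t).
\]
Since $y_{i}^{+}=My_{i}^{-}$, estimate (\ref{coreclose}) gives $\sum_{i}|\eta_{i}|^{2}\leq C\sigma^{2}$.

The function $\tilde\psi$ is continuous and belongs to the domain of $\mathcal{D}_{\tilde\delta}$. Moreover $(\mathcal{D}_{\tilde\delta}-\lambda)\tilde\psi$ vanishes on links and equals $-JZ/(b-a)$ on cores. Hence
\[
\|(\mathcal{D}_{\tilde\delta}-\lambda)\tilde\psi\|_{L^{2}}^{2}\leq CN^{\gamma}\sigma^{2}.
\]
On the other hand, integrating over a piece of length $N^{-\gamma}/2$ of each core,
\[
\|\tilde\psi\|_{L^{2}}^{2}\geq N^{-\gamma}(c-C\sigma^{2}).
\]
Since $\mathcal{D}_{\tilde\delta}$ is self-adjoint, it has an eigenvalue within $CN^{\gamma}\sigma=CN^{-1/2+3\gamma}$ of $\lambda$. For large $N$ this forces $\lambda_{0}\in W$, a contradiction.\qed

\medskip
The deterministic obstruction comes from the following fact.

\begin{lemma}[Zeros do not cluster]\label{lem:cluster}
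Let $f\in\F_{T}$. As $N\to+\infty$, any $o(N)$ disjoint open subintervals of $(0,N)$ of length at most $1$ contain $o(N)$ zeros of $f$, counted with multiplicity.
\end{lemma}

\begin{proof}
First let $\delta$ be a coefficient on $[0,\ell]$ with mass at most $K$ on $[\eta,\ell-\eta]$. Let $\vartheta_{-}(\lambda)$ be the value at $\eta$ of the solution to (\ref{prufer}) with $\vartheta(0)=0$. Let $\vartheta_{+}(\lambda)$ be the value at $\ell-\eta$ of the solution with $\vartheta(\ell)=\pi/2$. The first function is increasing and the second is decreasing. By the argument for (\ref{count}), each varies by at most $2\eta N+\pi$ on $[0,N]$.

Let $P(\lambda,\cdot)$ be the flow of (\ref{prufer}) from $\eta$ to $\ell-\eta$. It is increasing in both variables, it commutes with the translation by $\pi$, and $\partial_{\lambda}P\leq\ell e^{2K}$. The zeros of $f_{\delta}$ are the points where the strictly increasing function $P(\lambda,\vartheta_{-}(\lambda))-\vartheta_{+}(\lambda)$ belongs to $\pi\mathbb{Z}$. On an interval of length at most $1$, this function grows by at most $\ell e^{2K}+\pi$ plus the variations of $\vartheta_{\pm}$. Hence $m$ disjoint open intervals as in the statement contain at most
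\[
m(2+\ell e^{2K})+2\eta N+2
\]
zeros.

By the approximation in Lemma~\ref{lem:horn}, the same bound holds for a horn, with $K$ depending on the horn and on $\eta$. Since $\eta$ is arbitrary, each factor in Lemma~\ref{lem:limit} contributes $o(N)$ zeros. The factors with $i>i_{0}$ contribute at most $N\sum_{i>i_{0}}\ell_{i}$ zeros, and we conclude by letting $i_{0}\to+\infty$.
\end{proof}

\subsection{Systems of ordinary differential equations}

\subsubsection*{Proof of Theorem~\ref{thm:main}}

\head{Best case}
There are at least $k$ frequencies in $(0,2\mu_{k}]$, so (\ref{sturm}) gives
\begin{equation}\label{kmu}
T_{*}\geq\frac{\pi}{4}\cdot\frac{k}{\mu_{k}}\qquad\text{for every }k.
\end{equation}
If $S_{\min}$ is finite, then $[\mu_{k},2\mu_{k}]$ contains at least $k$ multiples of $1/S_{\min}$. We can choose the $\lambda_{k}$ inductively as distinct multiples of this number, and then the toy model gives $T_{*}\leq\pi S_{\min}$.

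\head{Worst case}
The upper bound is (\ref{GGH}). Let $x_{k}$ be the power of $2$, with integer exponent, that lies in $[\mu_{k},2\mu_{k})$, and let $F$ be a finite set of indices. We claim that
\begin{equation}\label{confl}
\liminf T_{*}(\{\lambda_{k}:k\in F\})\geq\frac{\pi}{4}\sum_{k\in F}\frac{1}{x_{k}}\geq\frac{\pi}{8}\sum_{k\in F}\frac{1}{\mu_{k}}
\end{equation}
as the $\lambda_{k}$ tend to the $x_{k}$ while remaining distinct. This implies the lower bound.

Assume that $T_{*}\leq T$ along such a sequence. By (\ref{iff}), compactness and Hurwitz's theorem, some $f\in\F_{T}$ vanishes at each power $x$ of $2$ with order at least $\#\{k\in F:x_{k}=x\}$. Since horns have simple zeros, $x$ lies in the spectra of at least that many factors of $f$. Now a horn whose spectrum contains $x$ has length at least $\pi/(2x)$. Applying this to the smallest power of $2$ in its spectrum, we see that its length is at least $\pi/4$ times the sum of the reciprocals of all the powers of $2$ in its spectrum. Summing over the factors proves (\ref{confl}).

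\head{Typical case: estimate from above}
By subadditivity and Markov's inequality, it is enough to show that
\[
\mathbb{E}\,T_{*}(\{\lambda_{k}:k\in K_{j}\})\leq Cd_{j}
\]
with $C$ absolute. By scaling we assume that $d_{j}=1$, so that $\mu_{k}\geq k$ in $K_{j}$. Let $n:=2^{2^{j}}$ and $Q:=n^{1/3}$. If $Q<Q_{0}$, then the block has bounded size and (\ref{GGH}) suffices. So let $Q\geq Q_{0}$.

All frequencies of the block are at least $n$. By (\ref{GGH}), those in $[n^{2},+\infty)$ cost at most $\pi/2$ altogether. The others lie in the three intervals $[L,QL)$ with $L\in\{n,Qn,Q^{2}n\}$, for which $h:=L/Q\geq Q^{2}$.

At any point $x$ the probability densities of the $\lambda_{k}$, $k\in K_{j}$, add up to at most $2$. Indeed, at most $x$ of them are nonzero, and each of these is at most $2/x$. So the number of frequencies in a window of length $h$ has mean and variance at most $2h$. There are at most $Q^{2}$ windows, and hence the largest count $p$ satisfies
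\[
\mathbb{E}\,p\leq2h+(2hQ^{2})^{1/2}\leq4h.
\]
By Lemma~\ref{lem:pack}, the expected cost of each of the three intervals is at most $480\pi$.

\head{Typical case: estimate from below}
Let $\gamma:=1/50$. For each $j$ with $d_{j}>0$, let $N=N_{j}\in K_{j}$ be an index with $N/\mu_{N}=d_{j}$. We rescale by setting $\lambda_{k}':=d_{j}\lambda_{k}/2$ and $\mu_{k}':=d_{j}\mu_{k}/2$, so that $\lambda_{k}'\leq N$ for $k\leq N$.

We say that $j$ is \emph{bad} if there is $W\in\W_{N}$ such that
\[
\mu_{k}'\geq N^{1-2\gamma}\quad\text{and}\quad\lambda_{k}'\in W\qquad\text{for all }k\in(N/2,N].
\]
For large $j$ this event has probability at most
\[
N^{\gamma N}\bigl(N^{-1/2+8\gamma}\bigr)^{N/2}=N^{-3N/20}.
\]
We fix a large $j_{0}$, depending only on $\ep$, such that with probability at least $1-\ep/2$ no $j\geq j_{0}$ is bad. On this event we prove that $\Styp\leq C_{\ep}T$ for every finite $T>T_{*}$.

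By (\ref{kmu}) we have $k/\mu_{k}\leq2T$ for all $k$. Hence the indices $j<j_{0}$ contribute at most $2j_{0}T$ to $\Styp$. The indices with $d_{j}<2TN_{j}^{-\gamma}$ contribute at most $CT$. Let $\mathcal{J}$ be any finite set of the remaining indices. Since $T>T_{*}$, there is one coefficient $\delta$ on $[0,T]$ with $\|\Phi_{\delta}(\lambda_{k})\|\leq\exp(-N_{j}^{2})$ for all $k$ and all $j\in\mathcal{J}$.

Fix $j\in\mathcal{J}$. The rescaling of frequencies corresponds to multiplying times by $2/d_{j}$, and it preserves masses. The new final time $T':=2T/d_{j}$ lies in $[1,N^{\gamma}]$. For $k>N/2$ we have $\mu_{k}'\geq k/(2T')\geq N^{1-2\gamma}$. Since $j$ is not bad, the conclusion of Proposition~\ref{prop:key} fails for the rescaled coefficient. Its medium cells must therefore have total length greater than $\beta$.

In the original scale these cells have total length greater than $\beta d_{j}/2$. The length $\ell$ of each of them satisfies $N^{-2}\leq\ell/T\leq N^{-\gamma}$, and hence
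\[
\gamma2^{j}\leq\log_{2}(T/\ell)\leq2^{j+2}.
\]
A given cell satisfies this for at most $8$ values of $j$. It follows that $\sum_{j\in\mathcal{J}}d_{j}\leq16T/\beta$, which completes the proof.\qed

\subsection{Partial differential equations}

\subsubsection*{Proof of Theorem~\ref{thm:thresholds}}

Only the meagerness in (2) does not follow directly from Theorem~\ref{thm:main}. Let $S_{\max}=+\infty$ and let $T>0$. In (\ref{confl}) we can take $F$ beyond any given index and with right-hand side greater than $T$. Hence the open set $\{T_{*}>T\}$ is dense in $\mathcal{Q}$. We conclude by intersecting over integer values of $T$. The intersection is nonempty, because $\mathcal{Q}$ is a $G_{\delta}$ subset of a compact metric space.\qed

\subsubsection*{Proof of Theorem~\ref{thm:linear}}

\head{Statement (1)}
Let $b:=(1-\theta)/3$. For large $L$ we apply Lemma~\ref{lem:pack} with $Q:=L^{b}$ and $h=L^{1-b}$. We have $Q\leq h$ and $(QL)^{\theta}\leq h$. So the part of a window below $QL$ is covered by consecutive intervals $[x,x+x^{\theta}]$ of total length at most $2h$, and we can take $p=2Dh$. Hence $T_{*}(\Lambda\cap[L,L^{1+b}))$ is bounded independently of $L$. By subadditivity,
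\[
T_{*}(\Lambda\cap(0,N])\leq C\log\log N\qquad\text{for large }N.
\]
By Lemma~\ref{lem:basic}(1) with $\tau=1$, there is $c_{1}>0$ such that $\rho(\Lambda,T)<\exp(-e^{e^{c_{1}T}})$ for large $T$. On each interval $[2^{i},2^{i+1}]$ with $i$ large we use a coefficient that realizes this bound for $T=2^{i}$. At a large time $t$ one such interval of length at least $t/4$ has been completed, so $c=c_{1}/4$ works.

\head{Statement (2)}
Condition (\ref{weyl}) is clear. We choose $\gamma\leq1/50$ with $a+7\gamma<1/2$. By independence and the inequality between arithmetic and geometric means, a given $W\in\W_{N}$ contains $\lambda_{1},\ldots,\lambda_{N-1}$ with probability at most
\[
\prod_{k<N}\frac{N^{a}|W\cap[k,k+1]|}{\ep}\leq\left(\frac{N^{a+1/2+6\gamma}}{\ep(N-1)}\right)^{N-1}.
\]
After multiplication by $N^{\gamma N}$ this is still summable in $N$. So almost surely, for all large $N$, no member of $\W_{N}$ contains $\Lambda\cap[0,N]$.

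Let $N_{j}:=2^{2^{j}}$. There is $C_{\gamma}\geq1$ such that every number belongs to at most $C_{\gamma}$ of the intervals $[1/(30N_{j}),N_{j}^{-\gamma}]$. Given a large $T$, let $m:=\lceil2C_{\gamma}T/\beta\rceil$, and assume that some $\delta$ on $[0,T]$ satisfies $\|\Phi_{\delta}\|\leq\exp(-N_{2m}^{2})$ on $\Lambda$.

For $m<j\leq2m$ we have $T\leq N_{j}^{\gamma}$. By Proposition~\ref{prop:key}, the cells that are medium for $N_{j}$ have total length greater than $\beta$. Summing over $j$ gives $C_{\gamma}T\geq m\beta$, which is false. Hence $\rho(\Lambda,T)\geq\exp(-N_{2m}^{2})$, and this is the required bound.

\head{Statement (3)}
After discarding finitely many frequencies, which have a finite cost, we can assume that $\sum|\lambda_{k}-m_{k}|^{2}\leq\ep_{0}^{2}$. By Lemma~\ref{lem:l2} and scaling, the $\lambda_{k}$ for which $m_{k}$ is an odd multiple of $2^{v}$ cost at most $2^{-v}\cdot3\pi/2$. The sum over $v\geq0$ is $3\pi$.\qed

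\subsubsection*{Proof of Theorem~\ref{thm:cluster}}

By Lemma~\ref{lem:cluster}, no element of any $\F_{T}$ vanishes on $\Lambda$. We conclude by (\ref{iff}).\qed

\section{Applications to PDEs}\label{sec:app}

\head{Strings with a potential}

Let $p\geq0$ be bounded and measurable, and consider
\[
u_{tt}-u_{xx}+p(x)u+2\delta(t)u_{t}=0,\qquad u(t,0)=u(t,L)=0.
\]

\begin{prop}[Exact minimal time]
For this equation $T_{*}=L$.
\end{prop}

\begin{proof}
Let $\phi_{\lambda}$ solve $-\phi''+p\phi=\lambda^{2}\phi$ with $\phi(0)=0$ and $\phi'(0)=1$. Since $p\geq0$, the function $w:=\phi_{0}^{2}$ is a horn of length $L$. The quotient $\phi_{\lambda}/\phi_{0}$ solves (\ref{volterra}), so the spectrum of $w$ is $\Lambda$. Hence $T_{*}\leq L$.

Conversely, let $f\in\F_{T}$ vanish on $\Lambda$, and let $n(x):=\#(\Lambda\cap(0,x])\sim Lx/\pi$. Jensen's formula and (\ref{kac}) give $2\int_{0}^{r}n(x)x^{-1}dx\leq2Tr/\pi$ for all $r$, and therefore $T\geq L$.
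\end{proof}

\head{Strings with variable impedance}

Given a continuous function $b$ on $[0,\pi]$, consider
\[
u_{tt}-e^{-2b}(e^{2b}u_{x})_{x}+2\delta(t)u_{t}=0,\qquad u(t,0)=u(t,\pi)=0,
\]
in the space $L^{2}(e^{2b}dx)$.

\begin{thm}[A regularity threshold]
If $b\in H^{1}(0,\pi)$, then every decay rate is attainable. For every $s\in(1/2,1)$ there exist $b\in H^{s}(0,\pi)$ and positive constants $c$, $C$ such that
\[
\exp\bigl(-e^{e^{Ct}}\bigr)\leq\rho(\Lambda,t)\leq\exp\bigl(-e^{e^{ct}}\bigr)\qquad\text{for all large }t.
\]
\end{thm}

\begin{proof}
For $b\in H^{1}$ the frequencies are known to satisfy $\sum|\lambda_{k}-k|^{2}<+\infty$ (see~\cite{AHM}), so Theorem~\ref{thm:linear}(3) applies.

For the second claim we choose $p>2$ with $s<1/2+1/p$, and $a\in(1/p,1/2)$. Let $\lambda_{k}=k+e_{k}$ be a sequence for which the conclusion of Theorem~\ref{thm:linear}(2) holds. Taking $\ep$ small, we can make $\|e\|_{\ell^{p}}$ as small as we wish. It remains to find $b\in H^{s}$ with these frequencies. Spectral theory in this $\ell^{p}$ setting is developed in~\cite{KM}. Here a direct argument is enough.

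Given $c\in\mathbb{R}^{n}$, let $b_{n}(x):=\sum_{k\leq n}c_{k}\cos(2kx)/k$. The frequencies of this string are the positive eigenvalues of $-J(\psi'-b_{n}'\Sigma\psi)$ with $\psi_{1}(0)=\psi_{1}(\pi)=0$, an operator that also has the eigenvalue $0$. In the orthonormal basis $\pi^{-1/2}(\sin kx,\cos kx)$, $k\in\mathbb{Z}$, its matrix is $\operatorname{diag}(k)+V$. Here $V_{jk}=v(j+k)$, where $v(\pm2k)=\pm c_{k}$ for $1\leq k\leq n$ and $v=0$ elsewhere.

Assume that $\kappa:=\|v\|_{\ell^{p}}$ is small. For $\lambda\in\mathbb{Z}+1/2$, H\"older's inequality shows that $(\lambda-\operatorname{diag}(k))^{-1}V$ has norm at most $C\kappa<1$ on $\ell^{1}$. Eigenvectors belong to $\ell^{1}$, so no half-integer is an eigenvalue. The same holds for $\tau V$ with $\tau\in[0,1]$. By continuity, each interval $(k-1/2,k+1/2)$ contains exactly one eigenvalue.

For $1\leq k\leq n$ we look for an eigenvector with eigenvalue $\lambda_{k}$, with $k$-th component equal to $1$ and other components $y_{j}$. The equations are
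\[
(\lambda_{k}-j)y_{j}=v(j+k)+\sum_{i\neq k}v(j+i)y_{i}\quad(j\neq k),
\qquad e_{k}=c_{k}+r_{k}(c),
\]
where $r_{k}(c):=\sum_{j\neq k}v(j+k)y_{j}$. The first system is solved by contraction in $\ell^{1}$, continuously in $c$, and $\|y\|_{\ell^{1}}\leq CU_{k}$ with $U_{k}:=\sum_{j\neq k}|v(j+k)|/|j-k|$. Inserting this bound in the same system we find
\[
|r_{k}(c)|\leq2\sum_{j\neq k}\frac{|v(j+k)|^{2}}{|j-k|}+C\kappa U_{k}^{2}.
\]
The sequence $1/|j|$ belongs to every $\ell^{r}$ with $r>1$. So Young's inequality gives $\|U\|_{\ell^{2p}}\leq C\kappa$, and then $\|r(c)\|_{\ell^{p}}\leq C\|c\|_{\ell^{p}}^{2}$, with $C$ independent of $n$. By Brouwer's theorem, the equations $c_{k}=e_{k}-r_{k}(c)$, $k\leq n$, have a solution with $\|c\|_{\ell^{p}}\leq2\|e\|_{\ell^{p}}$.

The first $n$ frequencies of the resulting $b_{n}$ are $\lambda_{1},\ldots,\lambda_{n}$. By H\"older's inequality and $s<1/2+1/p$, the sequence $b_{n}$ is bounded in $H^{s}$. A subsequence converges uniformly to some $b\in H^{s}$, and the frequencies converge by the min-max principle.
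\end{proof}

\head{Plates}

Finally, let $q\geq0$ be bounded and measurable, and consider
\[
u_{tt}+\Delta^{2}u+q(x)u+2\delta(t)u_{t}=0
\]
in a bounded domain $\Omega\subseteq\mathbb{R}^{2}$.

\begin{thm}[Two-dimensional plates]
\begin{enumerate}
\item[(1)] If $\Omega$ is smooth, and the plate is clamped or simply supported, then the rate $\exp(-e^{e^{ct}})$ is attainable for some $c>0$.
\item[(2)] For the simply supported rectangle $(0,\pi)\times(0,\pi/\sqrt{\alpha})$ with $q=0$, the minimal time is finite if $\alpha$ is rational, and infinite for a residual set of values of $\alpha$.
\item[(3)] For the simply supported square $(0,\pi)^{2}$, the minimal time is infinite for every $q$ such that the eigenvalues of $\Delta^{2}+q$ have bounded multiplicity.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The number of frequencies up to $x$, with multiplicity, is $c_{\Omega}x+O(x^{\theta})$ for some $\theta<1$. For $q=0$ see~\cite{Agmon} in the clamped case, and \cite[Chapter~VI]{CH} in the simply supported case, where the frequencies are the Dirichlet eigenvalues of $-\Delta$. A bounded $q$ moves each $\lambda^{2}$ by a bounded amount. Hence (\ref{weyl}) holds.

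(2) The frequencies are $m^{2}+\alpha n^{2}$ with $m,n\geq1$. If $\alpha=i/j$, they are multiples of $1/j$, and so $T_{*}\leq\pi j$. In this case at least $cN$ pairs $(m,n)$ give a value below $N$, for some $c>0$ and all large $N$. However, the number of distinct values is $o(N)$, by the theorem of Landau and Bernays on integers represented by a positive binary form~\cite{Bernays}.

Suppose that $T_{*}\leq T$ along a sequence of irrationals tending to $i/j$. For irrational $\alpha$ different pairs give different frequencies. As in the proof of (\ref{confl}), some $f\in\F_{T}$ then vanishes at each $m^{2}+(i/j)n^{2}$, with order at least the number of its representations. This contradicts Lemma~\ref{lem:cluster}. So for every $T$ we have $T_{*}>T$ at all irrational points of a dense open set, and the claim follows.

(3) The frequencies, listed with multiplicity, differ by $o(1)$ from the numbers $m^{2}+n^{2}$. If multiplicities are bounded, at least $cN$ distinct frequencies lie within $1/2$ of the $o(N)$ sums of two squares below $N$. Theorem~\ref{thm:cluster} applies.
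\end{proof}

The assumption in (3) holds for generic continuous $q\geq0$, by the standard splitting argument for multiple eigenvalues~\cite{Albert}. Thus the square plate admits every decay rate, and it loses this property under arbitrarily small changes of its shape or of its potential.

\end{document}
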